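\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate,enumitem}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\Oh}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathinner{.\,.}}
\setlist{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
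\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Weighted Edit Distance Computation: Below the Cubic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two strings of length at most $n$, a threshold $k$, and arbitrary real edit costs, each at least one.
Das, Gilbert, Hajiaghayi, Kociumaka, and Saha (STOC'23) showed that the weighted edit distance, if it is at most $k$, can be computed in $\Oh(n+k^5)$ time.
Cassis, Kociumaka, and Wellnitz (FOCS'23) lowered this to $\tOh(n+\sqrt{nk^3})$, which gives $\tOh(n+k^3)$ in the form $n+\poly(k)$.
Since then, smaller exponents of $k$ have been obtained only for integer costs or for approximation.

We give a deterministic exact algorithm for arbitrary real costs that runs in $\Oh(n)+\tOh(k^{20/7})$ time.
This is a polynomial improvement on the state of the art for $k=n^{\kappa}$ with $\frac13<\kappa<\frac7{19}$, and it extends near-linear running time from $k\le n^{1/3}$ to $k\le n^{7/20}$.
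The main ingredient is a structural theorem: for strings with periods $p$ and $p'$, the boundary distance matrix of the alignment graph has only $\Oh(pp')$ non-zero density entries per row on average, whatever the costs are.
\end{abstract}

\section{Introduction}

The edit distance of two strings is the least cost of turning one into the other by inserting, deleting, and substituting characters.
With unit costs, a distance of at most $k$ between strings of length $n$ can be computed in $\Oh(n+k^2)$ time~\cite{Mye86,LV88}.
In applications, the cost of an edit usually depends on the characters involved.
For this weighted problem, the $\Oh(nk)$-time dynamic program~\cite{WF74,Ukk85} was the best solution until Das, Gilbert, Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS23} achieved $\Oh(n+k^5)$ time.
Cassis, Kociumaka, and Wellnitz~\cite{CKW23} then achieved $\tOh(n+\sqrt{nk^3})\subseteq\tOh(n+k^3)$ time.\footnote{We write $\tOh(f)$ for $\Oh(f\log^{\Oh(1)}f)$.}
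To our knowledge, this is still the fastest exact algorithm for general weights.
Their work left the complexity open for $n^{1/3}<k<n^{1/2}$.

In this paper, we show that their bound is not optimal in the lower part of that range.
We compute the weighted edit distance in $\Oh(n)+\tOh(k^{20/7})$ time, with no assumption of integrality, symmetry, or the triangle inequality.

Where does the cubic term come from?
The difficult inputs consist of about $k$ periodic stretches, each repeating a string of length about $k$ up to $k$ times.
A stretch acts on the dynamic program as a power of a $k\times k$ matrix.
Writing the matrix down takes $k^2$ time, and so does applying it once per repetition.
For integer weights, such matrices can be stored concisely because their entries take few values~\cite{GK25}.
That reason disappears for real weights.
We find a different one.
If many repetitions have to be processed individually, then the repeated string is itself made of a few pieces with short periods, and short periods force a concise representation for \emph{every} weight function.

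\subsection{Related Work}

\paragraph{General Weights:}
Besides the bound above, the algorithm of~\cite{CKW23} takes $\tOh(k^3)$ time, up to logarithmic factors in $n$, in the \texttt{PILLAR} model~\cite{CKW20}, where strings are accessed through primitives such as longest common extension queries.
The same paper derives lower bounds from the APSP hypothesis: $\sqrt{nk^{3-o(1)}}$ for $k\ge\sqrt n$, and $k^{2.5-o(1)}$ for smaller~$k$.
Alman and Vassilevska Williams~\cite{AVW26} have since refuted that hypothesis.
We know of no resulting speed-up for weighted edit distance, and we do not use their algorithm.
Boneh, Gorbachev, and Kociumaka~\cite{BGK25} maintain the distance under updates in about $k^{3-\gamma}$ time after about $nk^{\gamma}$ preprocessing time, for $\gamma\in[0,1]$.

\paragraph{Restricted Weights and Approximation:}
Gorbachev and Kociumaka~\cite{GK25} handle integer weights of size at most $W$ in $\tOh(n+k^2\min\{W,\sqrt k\})$ time, and Wang~\cite{Wan26} handles integer metrics in $\Oh(n+k^2)$ time.
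For real weights, Gorbachev~\cite{Gor26} gives a $(1+\epsilon)$-approximation in $\tOh(n+k^2/\sqrt\epsilon)$ time.
None of these computes the exact distance for real weights.

\paragraph{Trees and Dyck:}
The results of~\cite{DGHKS23} also cover weighted tree and Dyck edit distance.
The bound for trees was improved to $\Oh(n+k^6\log k)$ by Kociumaka and Shahali~\cite{KS25}.
The present paper concerns strings only.

\subsection{Our Contribution}

We use the setting of~\cite{DGHKS23}.
A \emph{weight function} $w:(\Sigma\cup\{\eps\})^2\to\mathbb{R}_{\ge0}$ satisfies $w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$.
The value $\ed^w(X,Y)$ is the least cost of an alignment of $X$ onto $Y$.
The value $\ed^w_{\le k}(X,Y)$ equals $\ed^w(X,Y)$ if this is at most $k$, and $\infty$ otherwise.
Characters are polynomially bounded integers, and $w$ is given by a constant-time oracle.
Reals are only added, subtracted, and compared, at unit cost.

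\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a deterministic algorithm that, given strings $X,Y$ of length at most $n$, an integer $k\ge1$, and a weight function $w$, computes $\ed^w_{\le k}(X,Y)$ in $\Oh(n)+\tOh(k^{20/7})$ time.
If the value is finite, the algorithm also lists the edits of an optimal alignment.
\end{restatable}

The $\Oh(n)$ term pays only for a data structure for longest common extension queries.
Hence, we also improve the exponent in the \texttt{PILLAR} model from $3$ to $20/7$.
By doubling the threshold, $k$ can be taken to be the distance itself.
Together with~\cite{CKW23}, the running time for general weights becomes
\[\tOh\big(n+\min\{\sqrt{nk^3},\,k^{20/7}\}\big).\]
For example, at $k=n^{7/20}$ the time drops from $\tOh(n^{41/40})$ to $\tOh(n)$.
We obtain no improvement for $k\ge n^{7/19}$, and whether $\tOh(n+k^{2.5})$ is achievable remains open.

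Our main tool concerns the \emph{boundary matrix} $\BM(U,V)$, which stores the distances across the alignment graph of strings $U$ and $V$.
Its \emph{core size} $\delta(\BM(U,V))$ is the number of adjacent $2\times2$ submatrices on which the Monge inequality is strict.
The core size governs the cost of storing and multiplying the matrix, and in general it can be quadratic.

\begin{restatable}{theorem}{thmcore}\label{thm:core}
If non-empty strings $U$ and $V$ have periods $p$ and $p'$, respectively, then $\delta(\BM(U,V))=\Oh(pp'(|U|+|V|))$ for every weight function.
\end{restatable}

\subsection{Overview}

Let $r\approx k^{1/7}$. The algorithm has four steps.
\begin{enumerate}
\item Reduce to instances in which $X$ consists of $\Oh(k)$ fragments, each copied from at most $2k$ positions earlier.
\item Cut such an instance into $\Oh(k)$ \emph{runs}. A run repeats one block of $\Theta(k)$ columns, and the block acts on distance vectors as a min-plus product with a matrix $D$.
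\item Bound the number of products needed for a run in terms of the structure of its block.
\item Represent $D$ so that these products, and the construction itself, take $\tOh(k^2/r)$ amortized time per run.
\end{enumerate}
The total is $\tOh(k^3/r)=\tOh(k^{20/7})$.

\paragraph{Few Products or a Simple Block}
Call a string \emph{$\sigma$-simple} if it consists of at most $\sigma$ pieces with periods at most $\sigma$.
Within a run, an optimal path can be rearranged into a prefix, many copies of one loop, and a suffix, so that the prefix and the suffix contain no loop.
A loop-free path avoids its own translate by one block, and two disjoint cheap paths through a block show that the block is simple.
So, if the block is not $\sigma$-simple, then $\Oh(k/\sigma)$ products suffice, however long the run is (\cref{lem:run}).

\paragraph{Boxes}
We cut a block into $\Oh(N^2)$ boxes of side at most $k/N$ and store their boundary matrices.
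A product then takes $\tOh(kN)$ time.
Consecutive runs share most boxes, so only $\tOh(N)$ new boxes are needed per run on average.
With $N=r$, a box can be built in $\tOh(k^2/r^2)$ time, which settles the blocks that are not $r^2$-simple.

A $\sigma$-simple block with $r<\sigma\le r^2$ needs more products, so we use larger boxes, with $N=\sigma/r$.
These are too large to be written down.
However, each side of such a box has only $r$ periodic pieces.
By \cref{thm:core}, the $N$ new boxes can be built in condensed form in $\tOh(kr^2\sigma^2)\le\tOh(kr^6)$ time.
The requirement $kr^6\le k^2/r$ determines $r$.
Finally, for $r$-simple blocks we can afford the condensed form of $D^r$.

\paragraph{Sparse Cores}
A core element arises at a vertex where the shortest paths from two adjacent sources to a common target first merge.
In a doubly periodic graph, every long path contains a cycle of the underlying torus.
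If the merge happens far from both ends, we move such cycles from before the merge to after it, and the paths merge earlier.
Hence, merges happen only within distance $\Oh(pp')$ of the boundary.

\paragraph{Origin of the Techniques}
Step~1 and the sharing of boxes adapt ideas of~\cite{CKW23}; box decompositions were used earlier in~\cite{GKLS22}.
Improving an approximate alignment by divide and conquer, and adding backward edges to the alignment graph, follow~\cite{GK25}.
We multiply condensed matrices using the results of Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25}.
Our rearrangement of runs extends the periodicity reduction of~\cite{DGHKS23}, which removes repetitions of cost zero.
The proof of \cref{thm:core} is in the spirit of the classical theory of minimal geodesics on the torus~\cite{Hed32}, and its last step resembles the counting of pivots in~\cite{Kle05}.
What we believe to be new is \cref{thm:core}, the trade-off of \cref{lem:run}, and their combination.

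\section{Boundary Matrices}\label{sec:bm}

\subsection{Preliminaries}

Strings are indexed from $0$, and $X[i\dd j)$ denotes the fragment $X[i]\cdots X[j-1]$.
An integer $p\ge1$ is a \emph{period} of $X$ if $X[i]=X[i+p]$ whenever both characters exist.

\begin{definition}
A string is \emph{$(h,\sigma)$-simple} if it is a concatenation of at most $h$ strings, each with a period at most $\sigma$.
It is \emph{$\sigma$-simple} if it is $(\sigma,\sigma)$-simple.
\end{definition}

Substrings of an $(h,\sigma)$-simple string are $(h,\sigma)$-simple.
Therefore, repeatedly cutting off the longest prefix with a period at most $\sigma$ yields the fewest factors.
For a string $X$, this takes $\Oh(\sigma|X|)$ time.

The \emph{density} of a real matrix $M$ at $(i,j)$ is $M[i,j+1]+M[i+1,j]-M[i,j]-M[i+1,j+1]$.
The matrix is \emph{Monge} if all densities are non-negative.
Its \emph{core} is the list of non-zero densities with their positions, and $\delta(M)$ is the length of this list.
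The \emph{condensed form} of $M$ consists of the core, the first row, and the first column.
We write $\otimes$ for the min-plus product, and matrix powers refer to this product.

\begin{theorem}[\cite{GGK25}]\label{thm:ggk}
Let $M,M'$ be Monge matrices with compatible dimensions, all at most $\ell$, given in condensed form.
\begin{enumerate}[label=(\alph*)]
\item The matrix $M\otimes M'$ is Monge, and $\delta(M\otimes M')\le2(\delta(M)+\delta(M'))$.
\item Its condensed form can be computed deterministically in $\tOh(\ell+\delta(M)+\delta(M'))$ time.
\item After $\tOh(\ell+\delta(M))$-time preprocessing, any entry of $M$ can be read in $\Oh(\log(2+\delta(M)))$ time.
\end{enumerate}
\end{theorem}

We apply the preprocessing of (c) to every matrix that we build.
The SMAWK algorithm~\cite{SMAWK87} then computes $v\otimes M$ for a vector $v$ in $\tOh(\ell)$ time, along with a minimizing row for each entry.
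Rows where $v$ is infinite are skipped.

\subsection{Alignment Graphs and Boundary Matrices}

The \emph{alignment graph} $\AG(U,V)$ has vertex set $[0\dd|U|]\times[0\dd|V|]$.
We draw the first coordinate, the \emph{column}, to the right and the second one upward.
The edges leaving $(x,y)$ go to $(x+1,y)$ at cost $w(U[x],\eps)$, to $(x,y+1)$ at cost $w(\eps,V[y])$, and to $(x+1,y+1)$ at cost $w(U[x],V[y])$.
An edge of the last kind \emph{matches} $U[x]$ with $V[y]$ if they are equal.
All other edges are \emph{edits}.
An \emph{alignment} is a path from $(0,0)$ to $(|U|,|V|)$, and we store paths by listing their edits.

The vertex $(x,y)$ lies on \emph{diagonal} $y-x$.
A path of cost $c$ has at most $c$ edits, and each edit changes the diagonal by at most one.
Thus, if two vertices are $t\ge1$ columns apart and at distance at most $c\ge1$, the usual dynamic program, restricted to $\Oh(c)$ diagonals, finds a shortest path between them in $\Oh(tc)$ time.

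To avoid infinite entries, fix a number $W$ larger than the cost of every path in the graphs under consideration.
The \emph{augmented graph} additionally has the reverse of every horizontal and vertical edge, at cost $W$.
Its distances are denoted by $\dist$.
A \emph{path} always uses original edges only, whereas a \emph{walk} may use reverse edges too.
A \emph{geodesic} is a shortest path.

The \emph{inputs} of $\AG(U,V)$ are the vertices of its left and bottom sides, and the \emph{outputs} are the vertices of its top and right sides.
We list both from the top-left corner to the bottom-right corner, as $s_0,\ldots,s_\ell$ and $t_0,\ldots,t_\ell$, where $\ell=|U|+|V|$.
The \emph{boundary matrix} is defined by $\BM(U,V)[i,j]=\dist(s_i,t_j)$.
The following standard properties are proved in \cref{app:proofs}.

\begin{restatable}{fact}{fctdist}\label{fct:dist}
Let $u,v$ be vertices of $\AG(U,V)$.
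\begin{enumerate}[label=(\alph*)]
\item If there is a path from $u$ to $v$, then $\dist(u,v)$ is the cost of a geodesic. Otherwise, $\dist(u,v)\ge W$.
\item Every walk that only steps right and down is shortest, and so is every walk that only steps left and up.
\item The value $\dist(u,v)$ is the same in every sub-rectangle containing $u$ and $v$.
\item The matrix $\BM(U,V)$ is Monge.
\end{enumerate}
\end{restatable}

\subsection{Combinatorial Foundations}

Let $U$ and $V$ have periods $p\le|U|$ and $p'\le|V|$.
Extending both strings periodically embeds $\AG(U,V)$ in a graph on $\Z^2$ whose costs are invariant under the lattice $p\Z\times p'\Z$.
Two vertices are \emph{congruent} if they differ by a lattice vector.
There are $K:=pp'$ congruence classes.

The \emph{time} of a point $(x,y)$ is $\tau(x,y)=x+y$, and its \emph{height} is $\eta(x,y)=y-x$.
We view a path as a continuous function from time to height.
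The words \emph{above} and \emph{below} compare heights at equal times.
By planarity, two paths that touch or cross share a vertex.
For two geodesics with the same endpoints, the pointwise minimum and maximum are paths of the same total cost, so they are geodesics too.
Hence, there is a \emph{lowest} and a \emph{highest} geodesic between any two vertices joined by a path.

A \emph{cycle} is a path with at least one edge whose endpoints are congruent and which has no other pair of congruent vertices.
Its \emph{displacement} is the difference between its endpoints.
Every path with $K$ edges contains a cycle.
A cycle in a path can be removed or duplicated by translating the remainder of the path, which does not affect the cost of the remainder.

Let $C$ be a cycle with displacement $g$.
The translates $C+ig$ for $i\in\Z$ form a two-way infinite path.
We call the lattice translates of this path the \emph{lines} of $C$.

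\begin{fact}\label{fct:lines}
Distinct lines of $C$ are disjoint, so they are ordered by height, and lattice translations preserve this order.
Every vertex has a lowest line weakly above it and a highest line weakly below it.
A line $\Lambda$ and a lattice vector $z$ satisfy $\Lambda+z=\Lambda$ if and only if $z\in\Z g$.
\end{fact}
\begin{proof}
Up to translation, $C$ has at most one edge leaving and at most one edge entering each congruence class.
So a line is determined by any of its vertices, and distinct lines are disjoint.
Each line stays within bounded distance of a straight line with direction $g$.
Translating by lattice vectors not parallel to $g$ thus gives arbitrarily high and low lines, and their heights at an integer time are distinct integers.
Finally, two vertices of a line are congruent exactly when they are a whole number of cycles apart.
\end{proof}

Consider vertices $s$ and $s'\in\{s-(0,1),\,s+(1,0)\}$, such as two consecutive inputs, and a vertex $t$ reachable from both by paths.
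Let $A$ be the lowest geodesic from $s$ to $t$, and let $B$ be the highest geodesic from $s'$ to $t$.
Their first common vertex $u$ is the \emph{merge vertex} of $(s,s',t)$.
Put $\tau_0=\max(\tau(s),\tau(s'))$.
At time $\tau_0$, the path $A$ is weakly above $B$. Hence,
\begin{equation}\label{eq:above}
A\text{ is strictly above }B\text{ at all times in }[\tau_0,\tau(u)).
\end{equation}

\begin{lemma}\label{lem:merge}
The merge vertex satisfies $\tau(u)\le\tau_0+2K+1$ or $\tau(u)>\tau(t)-2K$.
\end{lemma}
\begin{proof}
Suppose that both inequalities fail.
Fix a geodesic $T$ from $u$ to $t$, and let $A_0,B_0$ be the parts of $A,B$ up to $u$.
The concatenations $A_0T$ and $B_0T$ are geodesics.
An edge advances the time by at most two, so $T$ contains a cycle $C$; let $g$ be its displacement.
Likewise, $A_0$ and $B_0$ contain cycles $C_A$ and $C_B$ that lie within the time interval $[\tau_0,\tau(u))$.
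Among the lines of $C$, let $\Lambda$ be the lowest one weakly above $s$, and let $\Lambda'$ be the highest one weakly below $s'$.

\begin{claim}\label{clm:confined}
The path $A_0$ stays weakly below $\Lambda$, and $B_0$ stays weakly above $\Lambda'$.
\end{claim}
\begin{proof}
If $A_0$ never meets $\Lambda$, it stays below it.
Otherwise, let $v$ be their first common vertex.
We move $C$ from $T$ to $v$.
That is, we follow $A_0$ to $v$, then $\Lambda$ from $v$ to $v+g$, then the rest of $A_0$ translated by $g$, and finally $T$ with $C$ removed and its initial part translated by $g$.
This path from $s$ to $t$ has the same cost as $A_0T$, so it is weakly above the lowest geodesic $A$.
Therefore,
\begin{align*}
A(\theta)&\le\Lambda(\theta) &&\text{for }\theta\in[\tau(v),\tau(v)+\tau(g)],\\
A(\theta+\tau(g))&\le A(\theta)+\eta(g) &&\text{for }\theta\in[\tau(v),\tau(u)].
\end{align*}
Since $\Lambda(\theta+\tau(g))=\Lambda(\theta)+\eta(g)$, induction gives $A\le\Lambda$ on $[\tau(v),\tau(u)]$.
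The argument for $B_0$ is symmetric.
\end{proof}

\begin{claim}
Both $C_A$ and $C_B$ have displacement $g$.
\end{claim}
\begin{proof}
A line strictly between $\Lambda'$ and $\Lambda$ would be strictly below $s$ and strictly above $s'$.
It would cross the edge joining these vertices, so there is no such line.
By~\eqref{eq:above} and \cref{clm:confined}, we have $\Lambda'\le B<A\le\Lambda$ throughout $[\tau_0,\tau(u))$.
Thus, $\Lambda$ is the lowest line weakly above each of the two endpoints of $C_A$.
If $h$ is the displacement of $C_A$, then $\Lambda+h=\Lambda$ follows, and so $h=\alpha g$ for an integer $\alpha\ge1$.

Now take a line $\Lambda_A$ of $C_A$.
If $\Lambda_A+g$ were strictly above or strictly below $\Lambda_A$, the same would hold for $\Lambda_A+\alpha g$, which equals $\Lambda_A$.
Hence $\Lambda_A+g=\Lambda_A$, so $g\in\Z h$ and $\alpha=1$.
For $C_B$, use $\Lambda'$ in place of $\Lambda$.
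\end{proof}

In $A_0T$, we can remove $C_A$ and duplicate $C$, or remove $C$ and duplicate $C_A$.
Both operations give paths from $s$ to $t$, and their cost changes sum to zero.
So both paths are geodesics, and the first one passes through $u-g$.
In the same way, some geodesic from $s'$ to $t$ passes through $u-g$.
Thus, $\tau(u-g)\in[\tau_0,\tau(u))$, and at this time $A$ is weakly below $u-g$ while $B$ is weakly above it.
This contradicts~\eqref{eq:above}.
\end{proof}

\thmcore*
\begin{proof}
We may assume $p\le|U|$ and $p'\le|V|$.
Let $M=\BM(U,V)$ and $f_i(j)=M[i,j]-M[i+1,j]$.
As $M$ is Monge, $f_i$ is monotone.
So the number of core elements in row $i$ is one less than the number of values of $f_i$.

By \cref{fct:dist}(b), the outputs that are not reachable by paths from both $s_i$ and $s_{i+1}$ all give the same value.
It is $W$ if these inputs are on the left side and $-W$ if they are on the bottom side.
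For any other output $t_j$, we have $f_i(j)=\dist(s_i,u)-\dist(s_{i+1},u)$, where $u$ is the merge vertex of $(s_i,s_{i+1},t_j)$.
Consequently, $\delta(M)$ is at most the number of pairs $(i,u)$ such that $u$ is the merge vertex of $(s_i,s_{i+1},t_j)$ for some $j$.
By \cref{lem:merge}, each such $u$ is within $\Oh(K)$ steps of the boundary of $\AG(U,V)$.
There are $\Oh(K(|U|+|V|))$ such vertices, so it suffices to show that each belongs to at most four pairs.

Fix $u$, and disregard the at most two indices $i$ with $u\in\{s_i,s_{i+1}\}$.
For any other pair $(i,u)$, let $A_i$ be the lowest geodesic from $s_i$ to $u$, and let $B_i$ be the highest geodesic from $s_{i+1}$ to $u$.
These are prefixes of the geodesics that define the merge vertex.
So $A_i$ enters $u$ by a strictly higher edge than $B_i$.

Consider two such pairs $(i,u)$ and $(i',u)$ with $i<i'$.
At the first time when both $A_{i'}$ and $B_i$ are defined, $A_{i'}$ is weakly below $B_i$, by the order of the inputs.
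If $A_{i'}$ entered $u$ by a strictly higher edge than $B_i$, they would share a vertex before $u$.
Switching from $B_i$ to $A_{i'}$ at that vertex would give a geodesic that rises above $B_i$, which is impossible.
Hence, the edges by which the paths $A_i$ enter $u$ get strictly lower as $i$ grows, and none of them is the lowest edge into $u$.
Only three edges enter $u$, so there are at most two such indices.
\end{proof}

\subsection{Algorithm}

We now assemble boundary matrices from smaller ones.
All matrices are given and returned in condensed form.

\begin{lemma}\label{lem:glue}
Let each of $U$ and $V$ be partitioned into at most $h$ non-empty factors, denoted $U_a$ and $V_b$.
Put $\ell=|U|+|V|$ and $\Delta=\sum_{a,b}\delta(\BM(U_a,V_b))$.
Then $\delta(\BM(U,V))=\Oh(h\Delta+h^2\ell)$.
Given the matrices $\BM(U_a,V_b)$, one can compute $\BM(U,V)$ in $\tOh(h\Delta+h^2\ell)$ time.
\end{lemma}
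\begin{proof}
A \emph{cut} is a walk from the top-left corner to the bottom-right corner that only steps right and down.
It has $\ell+1$ vertices, one on each diagonal.
Start with the cut formed by the inputs, and move it across the cells $\AG(U_a,V_b)$ in the order of increasing $a+b$, treating all cells with equal $a+b$ in one step.
After fewer than $2h$ steps, we arrive at the outputs.
For each step, consider the matrix of distances from the old cut to the new one.
Every walk from an earlier cut to a later one visits all cuts in between, so $\BM(U,V)$ is the product of these matrices.

The two cuts of one step enclose a sequence of cells that touch at corners, and they coincide elsewhere.
Let $c$ be a vertex on both cuts, with index $\iota$.
If $i\le\iota\le j$ or $j\le\iota\le i$, then, by \cref{fct:dist}(b), a shortest walk from the $i$th old vertex to the $j$th new vertex passes through $c$.
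So the density vanishes outside the diagonal blocks that correspond to the cells and to the shared edges.
The block of a cell is its boundary matrix, by \cref{fct:dist}(c).
The block of a shared edge is a $2\times2$ matrix with zero diagonal and non-negative entries.
Hence, the matrix of the step is Monge, and its core consists of the cores of its cells and at most $\ell$ other elements.
Its first row and column are given by \cref{fct:dist}(b).

The cores of all steps have total size at most $\Delta+2h\ell$.
We multiply the matrices along a balanced binary tree of depth at most $\lceil\log_2 2h\rceil$.
By \cref{thm:ggk}, the total core size at most doubles from one level to the next, which gives both bounds.
\end{proof}

\begin{corollary}\label{cor:build}
Let $U,V$ be non-empty strings of total length $\ell$.
\begin{enumerate}[label=(\alph*)]
\item The matrix $\BM(U,V)$ can be computed in $\tOh(\ell^2)$ time.
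\item If $U$ and $V$ are $(h,\sigma)$-simple, then $\BM(U,V)$ has core size $\Oh(h^2\sigma^2\ell)$ and can be computed in $\tOh(h^2\sigma^2\ell)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), halve both strings, recurse, and apply \cref{lem:glue} with $h=2$.
Every core is at most quadratic in the dimension, so the time satisfies $T(\ell)\le4T(\ell/2+1)+\tOh(\ell^2)$.

For (b), first suppose that $h=1$.
Write $U=P^\alpha P_0$ and $V=R^\beta R_0$, where $|P|,|R|\le\sigma$ and $P_0,R_0$ are proper prefixes of $P,R$.
Use (a) for the non-empty pairs in $\{P,P_0\}\times\{R,R_0\}$.
Repeated doubling in the first argument gives $\BM(U,R)$ and $\BM(U,R_0)$, and repeated doubling in the second one gives $\BM(U,V)$.
This takes $\Oh(\log\ell)$ applications of \cref{lem:glue} with two factors.
Each matrix involved belongs to a prefix of $U$ and a prefix of $V$, so its core size is $\Oh(\sigma^2\ell)$ by \cref{thm:core}.

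For general $h$, find the periodic factors greedily and treat each pair of factors as above.
The cores have total size $\Delta=\Oh(h\sigma^2\ell)$, and \cref{lem:glue} completes the proof.
\end{proof}

\section{String Edit Distance}\label{sec:ed}

\subsection{Preliminaries}\label{subsec:runs}

A \emph{longest common extension} (LCE) query asks for the length of the longest common prefix of two suffixes, or the longest common suffix of two prefixes, of the input strings.
After linear-time preprocessing, such queries take constant time~\cite{LV88,FFM00}.
From now on, we access the input only by reading characters and asking LCE queries.

\begin{definition}
A non-empty fragment $X[i\dd j)$ is a \emph{$d$-copy} if $j=i+1$ or if $X[i\dd j)=X[i-q\dd j-q)$ for some \emph{shift} $q\in[1\dd\min(d,i)]$.
A \emph{$k$-repetitive instance} consists of strings $X,Y$, an alignment $\A$ of $X$ onto $Y$ of cost at most $k$, and a partition of $X$ into at most $16k$ parts that are $2k$-copies, given with their shifts.
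\end{definition}

Every non-empty subfragment of a $d$-copy is a $d$-copy.
Consider a $k$-repetitive instance with $|X|\ge2k$.
Every alignment of cost at most $k$ stays in the \emph{band} formed by the diagonals $[-k\dd k]$.
We cap all weights at $k+1$, which does not change the optimal alignments, and we set $W=10k(k+1)+1$.

\paragraph{Blocks and Runs}
Refine the partition at the edits of $\A$.
There are still $\Oh(k)$ parts, and $\A$ matches each part of length more than one along a single diagonal.
A part $X[i\dd j)$ is \emph{long} if $j-i\ge8k$.
For a long part with shift $q$, let $L\in[2k\dd4k)$ be the least multiple of $q$ that is at least $2k$.
Put $x_t=i+2k+tL$, and let $e\ge1$ be the largest integer with $x_e\le j-2k$.
The column intervals $[x_t\dd x_{t+1}]$ for $t\in[0\dd e)$ are \emph{blocks}, and together they form a \emph{periodic run}.

Fewer than $8k$ characters of each part lie outside the periodic runs, and every maximal gap outside these runs has length at least $2k$.
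We cut the gaps into blocks of lengths in $[2k\dd4k]$ and regard each of those as a run with $e=1$.
In total, there are $\Oh(k)$ runs.

With a block $[x\dd x']$, we associate its \emph{text} $U$, its \emph{window} $V$, and its \emph{surroundings} $Z$:
\[U=X[x\dd x'),\qquad V=Y[x-k\dd x'+k),\qquad Z=X[x-2k\dd x'+2k),\]
clipped at the ends of the strings.
Its \emph{transfer matrix} $D$ has the entries
\[D[d,d']=\dist\big((x,x+d),(x',x'+d')\big),\]
for those $d,d'\in[-k\dd k]$ for which the vertices exist.
Here, the distance is measured in the rectangle $\AG(U,V)$, so $D$ is a contiguous submatrix of $\BM(U,V)$.
Entries of value at most $k$ are costs of geodesics.

In a periodic run, $Z$ lies inside the long part, and $V$ lies inside the fragment that $\A$ matches with this part.
Hence, all blocks of the run have the same $U$, $V$, $Z$, and $D$, and both $V$ and $Z$ are substrings of $U^3$.

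\subsection{Combinatorial Foundations}

The first lemma is a variant of an observation from~\cite{CKW23}.
It will yield repetitive instances.

\begin{lemma}\label{lem:disjoint}
Suppose that two alignments of $X$ onto $Y$, each of cost at most $k$, have no common vertex in the columns $[i\dd j)$.
Then $X[i\dd j)$ can be partitioned into at most $4k+1$ parts that are $2k$-copies.
\end{lemma}
\begin{proof}
By planarity, one alignment, $P$, passes above the other, $P'$, in all these columns.
Call $x\in[i\dd j)$ \emph{good} if $P'$ matches $X[x]$ with some $Y[y]$ and $P$ matches $Y[y]$ with some $X[x']$.
Then $X[x]=X[x']$.
We have $x'<x$ because $P$ passes above $(x,y)$, and $x-x'\le2k$ because both alignments stay in the band.
A position fails to be good only due to an edit of $P$ or $P'$ involving $X[x]$ or $Y[y]$.
The shift $x-x'$ changes between adjacent good positions only due to an edit between them.
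Cutting at the at most $2k$ edits thus leaves at most $2k$ single characters and $2k+1$ fragments of constant shift.
\end{proof}

The second lemma bounds the number of blocks of a run that need individual attention.

\begin{lemma}\label{lem:run}
Consider a periodic run with text $U$ and boundaries $x_0,\ldots,x_e$.
Let $s\ge1$ be an integer such that $s=1$ or $U$ is not $2s$-simple.
Put $m=2\lfloor k/s\rfloor+2$, and suppose that $e\ge3m$.
Let $P$ be a path of cost at most $k$ that goes from column $x_0$ to column $x_e$ within the band.
Then some path within the band has the same endpoints, costs no more, and visits the columns $x_m,x_{m+1},\ldots,x_{e-m}$ on one common diagonal $d$.
This diagonal satisfies $D[d,d]<s$.
\end{lemma}
\begin{proof}
Let $g=(L,L)$.
Between columns $x_0$ and $x_e$, the costs in the band are invariant under translation by $g$.
Extend this part of the band periodically in both directions.
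A \emph{loop at $u$} is a path from $u$ to $u+g$ in the extended band.
Let $\lambda(u)$ be the least cost of such a loop, so that $\lambda(u+g)=\lambda(u)$.

Choose a vertex $u^*$ of $P$ that minimizes $\lambda$, and split $P$ at $u^*$ into $P_1$ and $P_2$.
While $P_1$ contains a loop, remove it and translate the subsequent part of $P_1$ by $-g$.
While $P_2$ contains a loop, remove it and translate the preceding part of $P_2$ by $g$.
All remaining vertices are translates of vertices of $P$, so each removed loop costs at least $\lambda(u^*)$.
If $b$ loops were removed in total, the end of $P_1$ and the start of $P_2$ are translates of $u^*$ that differ by $bg$.
We join them with $b$ consecutive translates of a cheapest loop at $u^*$.
The resulting path $P'$ has the endpoints of $P$ and costs no more.

\begin{claim}\label{clm:two}
If a path in the band contains no loop and crosses two consecutive blocks of the run, then it makes at least $s$ edits while crossing them.
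\end{claim}
\begin{proof}
Let $Q$ and $Q'$ be consecutive subpaths that cross the two blocks, with $E$ edits in total.
The paths $Q$ and $Q'-g$ cross the same block, and they are vertex-disjoint since there is no loop.
The path $Q$ ends on the diagonal where $Q'$ starts.
So $E\ge1$, as otherwise $Q=Q'-g$, and any two diagonals visited by these paths differ by at most $E$.

Cut $U$ at the edits of $Q$ and $Q'-g$.
This leaves at most $E$ single characters and at most $E+1$ fragments that both paths match without edits, along different diagonals.
Such a fragment occurs in $Y$ at two distinct positions at most $E$ apart, so it has a period at most $E$.
Hence, $U$ is $(2E+1)$-simple.
If $s>1$, this forces $2E+1>2s$, that is, $E\ge s$.
\end{proof}

By \cref{clm:two}, crossing $m$ blocks without a loop takes at least $sm/2>k$ edits.
Thus, $P_1$ ends before column $x_m$, and $P_2$ starts after column $x_{e-m}$.
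The part of $P'$ in between is periodic under $g$, so the first vertices of $P'$ in columns $x_m,\ldots,x_{e-m}$ lie on a common diagonal $d$.
Finally, $(e-2m)D[d,d]\le k$ gives $D[d,d]\le k/m<s$.
\end{proof}

\subsection{Algorithm}

We first solve $k$-repetitive instances.
Increasing $k$ by a constant factor keeps the instance repetitive, so we assume that $k=r^7$ for a power of two $r\ge2$.
If $|X|<2k$, the quadratic dynamic program suffices.
Otherwise, we form the runs of \cref{subsec:runs} and classify them as follows.
\begin{itemize}
\item A periodic run is \emph{plain} if its text is $r$-simple. We set $s=1$.
\item A periodic run is \emph{intermediate of rank $N$}, for a power of two $N\in[2\dd r]$, if its text is $Nr$-simple but not $\frac{Nr}2$-simple. We set $s=Nr/4$.
\item All other runs are \emph{generic}. We set $N=r$ and $s=r^2/2$.
\end{itemize}
For every periodic run, $s$ satisfies the hypothesis of \cref{lem:run}.
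The classification takes $\tOh(k^2r^2)$ time.
The intermediate runs of each rank form a \emph{group}, and so do the generic runs.
There are $\Oh(\log k)$ groups.

To share work within a group, we need a partition into phrases of which few are new.
The next lemma generalizes a decomposition of~\cite{CKW23}, where phrases are limited only by their length.

\begin{lemma}\label{lem:phrases}
Let $\F$ be a family of strings that contains all single characters and is closed under taking non-empty substrings.
Let a string $S$ be given with a partition into $z$ parts, each of which is a single character or a $4k$-copy whose shift is at least its length.
Using $\tOh(|S|)$ time and $\Oh(z)$ tests of whether the concatenation of two strings of $\F$ is in $\F$, one can partition $S$ into \emph{phrases} from $\F$ such that:
\begin{enumerate}[label=(\alph*)]
\item no two adjacent phrases have their concatenation in $\F$, and
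\item all but $\Oh(z)$ phrases are assigned a \emph{source}, which is an equal phrase starting at most $4k$ positions earlier.
\end{enumerate}
\end{lemma}
\begin{proof}
We process the parts from left to right and maintain a partition of the current prefix that satisfies (a).
A single character is appended as a phrase.
Any other part equals a fragment of the current prefix.
The current phrases cut that fragment into strings $\phi_1,\ldots,\phi_t\in\F$, of which $\phi_2,\ldots,\phi_{t-1}$ are whole phrases, and we append these strings.

Condition (a) can now fail only before $\phi_1$, after $\phi_1$, and before $\phi_t$.
We test these boundaries one by one and merge the two adjacent phrases whenever their concatenation is in $\F$.
Merging only lengthens phrases, so it creates no new violation.

Of the phrases existing before a step, only the last can change in that step.
Hence, neither $\phi_3,\ldots,\phi_{t-2}$ nor the phrases they were copied from ever change, and we use the latter as sources.
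Each step creates at most four other phrases.
\end{proof}

A \emph{product} computes $v\otimes D$ for a non-negative vector $v$, replaces entries larger than $k$ by $\infty$, and reports a minimizing row for each finite entry.
For a run with window $V$, let $\epsilon$ be the number of edits of $\A$ that involve a character of $V$ or lie between two characters of $V$.
We have $\epsilon=0$ for periodic runs.
Blocks have length at least $2k$, so each edit is counted $\Oh(1)$ times, and the values $\epsilon$ sum to $\Oh(k)$.

\begin{lemma}\label{lem:boxes}
The runs of one group can be preprocessed in $\tOh(k^3/r)$ total time so that a product with the transfer matrix of any of them takes $\tOh(k(N+\epsilon))$ time.
\end{lemma}
\begin{proof}
For the generic group, let $\F$ consist of the non-empty strings of length at most $k/N$.
For an intermediate group, we additionally require the strings to be $(r,Nr)$-simple.
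In both cases, the following properties hold.
\begin{enumerate}[label=(\roman*)]
\item The boundary matrix of two strings from $\F$ can be built in $\tOh(k^2/(rN))$ time.
In the generic case, \cref{cor:build}(a) gives $\tOh(k^2/r^2)$.
In the intermediate case, \cref{cor:build}(b) gives $\tOh(r^2\cdot N^2r^2\cdot k/N)$, and $kNr^4\le kr^6/N=k^2/(rN)$.
\item The surroundings $Z$ of every run in the group split into $\Oh(N)$ strings from $\F$.
Indeed, $|Z|\le8k$, and in the intermediate case $Z$ is a substring of $U^3$ and hence $(3Nr,Nr)$-simple.
\end{enumerate}

\emph{Phrases.}
Let $S$ be the concatenation of the texts of all runs of all types, with one text per run.
Then $|S|=\Oh(k^2)$.
The string $S$ arises from $X$ by shortening each long part by a multiple of its shift, while keeping its first and last $2k$ characters.
So every part remains a $2k$-copy, now of length $\Oh(k)$, and each text has the same surroundings in $S$ as in $X$.
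We split a part with shift $q$ into consecutive pieces whose lengths and shifts are $q,2q,4q,\ldots$, where the doubling stops once the shift exceeds $2k$ and the last piece may be shorter.
This gives a partition of $S$ to which \cref{lem:phrases} applies with $z=\Oh(k\log k)$.
Each test takes $\Oh(kr^2)$ time, so the phrases are found in $\tOh(k^2r^2)$ time.

Give a new \emph{label} to every phrase without a source, and let every other phrase inherit the label of its source.
There are $\Oh(k\log k)$ labels.
A label is \emph{active} for a run if some phrase with this label overlaps the surroundings of the run in $S$.
By \cref{lem:phrases}(a), each of the strings in (ii) contains at most one whole phrase.
So only $\Oh(N)$ phrases overlap the surroundings of a run in the group.

\begin{claim}\label{clm:active}
As we go through the runs of the group from left to right, labels become active $\Oh(k\log k)$ times in total.
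\end{claim}
\begin{proof}
Let $S[y'\dd z')$ and $S[y''\dd z'')$ be the surroundings of two consecutive runs of the group.
Then $y'\le y''$, $z'\le z''$, and $z'-y'\ge4k$.
Suppose that a label is active for the second run but not for the first.
A phrase with this label that overlaps $S[y''\dd z'')$ then starts in $[z'\dd z'')$.
Follow its chain of sources.
Each step moves back by at most $4k$ positions and cannot land in $[y'\dd z')$, so the chain ends in $[z'\dd z'')$.
Thus, the phrase that introduced the label starts in $[z'\dd z'')$.
These intervals are disjoint for different pairs of consecutive runs, and the first run has only $\Oh(N)$ active labels.
\end{proof}

\emph{Boxes.}
For each run of the group, we store pointers to the boundary matrices of all pairs of active labels, reusing those available from the previous run.
By \cref{clm:active}, we build $\Oh(Nk\log k)$ matrices.

The text $U$ is a fragment of $Z$.
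Since $\A$ stays in the band, the window $V$ is a concatenation of at most $\epsilon+1$ disjoint fragments of $Z$ and at most $\epsilon$ single characters.
Cutting at phrase boundaries, we split $U$ into $\Oh(N)$ strings from $\F$ and $V$ into $\Oh(N+\epsilon)$ strings from $\F$.
All but $\Oh(1+\epsilon)$ of these strings are whole phrases with active labels, and at most two of the exceptions are in $U$.
The two partitions cut $\AG(U,V)$ into \emph{boxes}.
Only $\Oh(N(1+\epsilon))$ boxes involve an exception, and we build their matrices directly.
Over the whole group, this adds $\Oh(Nk)$ matrices.
By (i), the total construction time is $\tOh(k^3/r)$.

\emph{Products.}
Place the entries of $v$ at the corresponding vertices on the left side of $\AG(U,V)$, and give all other vertices the value $\infty$.
Visit the boxes column by column, from bottom to top.
For each box, multiply the values at its inputs by its boundary matrix, and use the results to lower the values at its outputs.
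With each value, keep the row of $v$ from which it originates.

Every finite value is an entry of $v$ plus the cost of a walk.
Conversely, every path from the left side to the right side splits into input-to-output paths of boxes that are visited in this order.
By \cref{fct:dist}(a), the values on the right side therefore agree with $v\otimes D$ once entries larger than $k$ are discarded.
The time is near-linear in the total perimeter of the boxes, which is $\Oh(k(N+\epsilon))$.
\end{proof}

\begin{lemma}\label{lem:plain}
For a plain run, after $\tOh(k^2/r)$-time preprocessing, a product with $D$ or with $D^r$ takes $\tOh(k)$ time.
\end{lemma}
\begin{proof}
Both $U$ and $V$ are $(3r,r)$-simple.
\Cref{cor:build}(b) yields $\BM(U,V)$, with core size $\Oh(kr^4)$, and we extract its contiguous submatrix $D$.
We then square $D$ repeatedly, $\log_2r$ times.
By \cref{thm:ggk}, each squaring multiplies the core size by at most four.
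So all cores have size $\Oh(kr^6)=\Oh(k^2/r)$, and the time bounds follow.
\end{proof}

\begin{proposition}\label{prp:repetitive}
Given a $k$-repetitive instance, an optimal alignment can be computed in $\tOh(k^{20/7})$ time.
\end{proposition}

\begin{algorithm}[ht]
\caption{Compute the distance in a $k$-repetitive instance.}\label{alg:main}
$v[0]\gets0$, and $v[d]\gets\infty$ for $d\ne0$\;
\ForEach{run, from left to right, with $e$ blocks, transfer matrix $D$, and parameter $s$}{
  $m\gets2\lfloor k/s\rfloor+2$\;
  \lIf{$e<3m$}{$v\gets v\otimes D^e$}
  \Else{
    $v\gets v\otimes D^m$\;
    \ForEach{$d\in[-k\dd k]$}{
      \leIf{$D[d,d]<s$}{$v[d]\gets v[d]+(e-2m)\cdot D[d,d]$}{$v[d]\gets\infty$}\label{ln:loop}
    }
    $v\gets v\otimes D^m$\;
  }
}
\KwRet{$v[|Y|-|X|]$}\;
\end{algorithm}

\begin{proof}
We apply \cref{lem:boxes} to every group and \cref{lem:plain} to every plain run, in $\tOh(k^3/r)$ total time.
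We then execute \cref{alg:main}, replacing all values larger than $k$ by $\infty$.

\emph{Correctness.}
Every finite entry $v[d]$ is the cost of a path from $(0,0)$ to the vertex on diagonal $d$ in the current column.
Conversely, take an optimal alignment and split it at the boundaries between runs.
Apply \cref{lem:run} to its part in each run with $e\ge3m$; such a run is periodic.
The result is still an optimal alignment within the band.
In each of these runs, it crosses the middle $e-2m$ blocks on one diagonal $d$ with $D[d,d]<s$, and it pays at least $(e-2m)D[d,d]$ there.
By induction, the entries of $v$ along this alignment never exceed the costs of its prefixes.
So the returned value is $\ed^w(X,Y)$.

\emph{The diagonal of $D$.}
The values needed in Line~\ref{ln:loop} are obtained with $s$ products.
For each residue modulo $s$, multiply $D$ by the vector that is $0$ on this residue class and $\infty$ elsewhere.
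For $d$ in the class, the result is the minimum of $D[d',d]$ over $d'\equiv d\pmod s$.
If $d'\ne d$, then $D[d',d]\ge|d-d'|\ge s$.
Thus, the result is smaller than $s$ exactly when $D[d,d]$ is, and then the two are equal.
The multiple $(e-2m)D[d,d]$ needs only $\Oh(\log k)$ additions: it is zero if $D[d,d]=0$, and otherwise it exceeds $k$ unless $e-2m\le k$.

\emph{Running time.}
A plain run has $m=\Oh(k)$.
Using $D^r$ where possible, it needs $\Oh(k/r+r)$ products of cost $\tOh(k)$.
Any other periodic run has $s=\Theta(Nr)$ and $s\le m$, so it needs $\Oh(k/(Nr))$ products of cost $\tOh(kN)$.
In both cases, the time per run is $\tOh(k^2/r)$.
The runs that are not periodic need one product each, which takes $\tOh(k^2r)$ time in total.
The overall time is $\tOh(k^3/r)=\tOh(k^{20/7})$.

\emph{The alignment.}
Tracing back the minimizing rows splits an optimal alignment into segments with known endpoints and costs.
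Segments of cost zero follow a diagonal.
A segment of positive cost that comes from Line~\ref{ln:loop} splits into at most $k$ single blocks.
After that, every segment of cost $c\ge1$ spans at most $4kr$ columns, so the restricted dynamic program recovers it in $\Oh(krc)$ time.
The costs sum to at most $k$, so this takes $\Oh(k^2r)$ time.
\end{proof}

It remains to reduce general inputs to repetitive ones.
We follow the divide-and-conquer scheme of~\cite{CKW23,GK25}.

\begin{lemma}\label{lem:improve}
Given an alignment of $X$ onto $Y$ of cost $c\ge1$, an optimal alignment can be computed in $\tOh(c^{20/7})$ time.
\end{lemma}
\begin{proof}
Choose an edit $f$ of the alignment such that the part before $f$ and the part after $f$ each cost at most $c/2$.
Recursively replace these parts by geodesics $\B_1$ and $\B_2$; a part of cost zero is left unchanged.
The alignment $\B=\B_1f\B_2$ costs at most $c$.
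Fix an integer $k\in[c,2c)$, and let $x$ be the column where $f$ starts.

Let $i$ be the smallest position such that $X[i\dd x)$ splits into at most $4k+2$ parts that are $2k$-copies.
Let $j$ be the largest position such that $X[x+2\dd j)$ splits in this way, with $j=|X|$ if $x+2\ge|X|$.
Both positions can be found greedily, because subfragments of copies are copies.
Each greedy step tries at most $2k$ shifts with one LCE query each, so this takes $\Oh(k^2)$ time.
Let $u$ be the first vertex of $\B$ in column $i$, and let $u'$ be its last vertex in column $j$.

\begin{claim}
Some optimal alignment agrees with $\B$ up to $u$ and from $u'$ on.
\end{claim}
\begin{proof}
Let $O$ be an optimal alignment.
If $i>0$, then $X[i\dd x)$ does not split into $4k+1$ copies, by the minimality of $i$.
So, by \cref{lem:disjoint}, $O$ meets $\B$ in the columns $[i\dd x)$.
The common vertex lies on $\B_1$, at or after $u$.
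If $i=0$, then $u=(0,0)$ is such a vertex.
Symmetrically, $O$ meets $\B_2$ at or before $u'$.
Since $\B_1$ and $\B_2$ are geodesics, we can replace the prefix of $O$ up to the first of these vertices, and its suffix from the second, by the corresponding parts of $\B$.
\end{proof}

So it suffices to replace the part of $\B$ between $u$ and $u'$ by a geodesic.
This part aligns $X[i\dd j)$ with a fragment of $Y$ at cost at most $k$.
Regard $X[i\dd j)$ as a string of its own, and make each of its first $2k$ characters a separate part, so that no copy refers to an earlier position of $X$.
We obtain a partition into at most $2k+2(4k+2)+2\le16k$ copies, and \cref{prp:repetitive} applies.
The running time satisfies $T(c)\le2T(c/2)+\tOh(c^{20/7})$, with $T(c)=\Oh(1)$ for $c<1$.
Hence, $T(c)=\tOh(c^{20/7})$.
\end{proof}

\thmmain*
\begin{proof}
Build the LCE data structure in $\Oh(n)$ time.
For $t\ge0$, let $w_t=\min(w,2^t)$.
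Each $w_t$ is a weight function, $w_0$ assigns unit costs, and $w_t\le w_{t+1}\le\min(2w_t,w)$.

In $\Oh(k^2)$ time, the Landau--Vishkin algorithm~\cite{LV88} finds an optimal alignment for $w_0$ or reports that its cost exceeds $k$.
For $t=1,\ldots,\lfloor\log_2k\rfloor+1$, the optimal alignment for $w_{t-1}$ costs at most $2k$ under $w_t$.
Unless it has no edits, we use \cref{lem:improve} to turn it into an optimal alignment for $w_t$.
If any of these optima exceeds $k$, then so does $\ed^w(X,Y)$, and we return $\infty$.

In the last round, $2^t>k$.
The final alignment costs at most $k$ under $w_t$, so none of its edits is capped, and it has the same cost under $w$.
As $w\ge w_t$, it is optimal for $w$.
There are $\Oh(\log k)$ rounds, each taking $\tOh(k^{20/7})$ time.
\end{proof}

\appendix
\section{Deferred Proofs from Section~\ref{sec:bm}}\label{app:proofs}

\fctdist*
\begin{proof}
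Let $u=(x,y)$ and $v=(x',y')$.
Every walk from $u$ to $v$ uses at least $b=\max(x-x',0)+\max(y-y',0)$ reverse edges.
Some walk uses exactly $b$ of them and costs less than $(b+1)W$, so every shortest walk uses exactly $b$.
This proves (a).
A walk with exactly $b$ reverse edges is monotone in both coordinates, so it stays in the rectangle spanned by $u$ and $v$.
This proves (c).

If $x\le x'$ and $y\ge y'$, the walks with $b$ reverse edges are exactly those that only step right and down.
They all have the same cost, because the cost of a rightward edge depends only on its column.
The case of left and up steps is symmetric, which proves (b).

For (d), the vertices $s_i,s_{i+1},t_{j+1},t_j$ appear in this cyclic order on the outer face of the planar augmented graph.
So a shortest walk from $s_i$ to $t_{j+1}$ meets a shortest walk from $s_{i+1}$ to $t_j$.
Exchanging their suffixes gives $\dist(s_i,t_j)+\dist(s_{i+1},t_{j+1})\le\dist(s_i,t_{j+1})+\dist(s_{i+1},t_j)$.
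\end{proof}

\end{document}
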